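\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Growth rates for temperature patches]{Improved growth rates for the curvature and perimeter of temperature patches in the 2D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an odd pair of temperature patches for the viscous, non-diffusive Boussinesq system in the plane. Park proved that the curvature and the perimeter exceed $t^{1/6}$ along a sequence of times. For the same initial data, we raise the exponent to $1/3$ for the perimeter and to a number greater than $1/4$ for the curvature, and we show that these bounds hold at most times. We also prove that both quantities tend to infinity at an algebraic rate with no exceptional times. The exponent $1/3$ is the one predicted by the spreading of a thin viscous layer.
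\end{abstract}

\maketitle

\section{Introduction and the main results}
This paper concerns the shape, at large times, of patch solutions to the Boussinesq system with viscosity $\nu>0$ and no thermal diffusion,
\begin{equation}\label{B}
\begin{aligned}
\rho_t+u\cdot\nabla\rho&=0,\\
u_t+u\cdot\nabla u&=-\nabla p-\rho e_2+\nu\Delta u,\qquad t>0,\ x\in\R^2,\\
\nabla\cdot u&=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}
\end{equation}
Here $\rho$ is the temperature, $u$ the velocity, $p$ the pressure and $e_2=(0,1)^T$. When $\rho$ is odd in $x_2$ and nonnegative in the upper half-plane, buoyancy presses it toward the horizontal axis. We estimate how fast this deforms a patch.

\subsection{Overview of long-time behavior in the Boussinesq equations}

\subsubsection{Global well-posedness}
Smooth solutions of \eqref{B} are global, by the work of Hou--Li \cite{HL} and Chae \cite{C}. Rough data were treated by Hmidi--Keraani \cite{HK}, among others.

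\subsubsection{Long-time behavior of classical solutions}
Kiselev--Park--Yao \cite{KPY} used the above symmetry and sign condition to keep the potential energy nonnegative. The total dissipation is then finite, and they deduced algebraic growth of Sobolev norms of $\rho$ along a sequence of times. In a periodic channel, Park \cite{P2} compared $u$ with the steady Stokes velocity generated by $\rho$ and showed that $\|\partial_1\rho\|_{H^{-2}}$ is square integrable in time.

\subsubsection{Temperature patch problem}
Danchin--Zhang \cite{DZ} and Gancedo--Garc\'ia-Ju\'arez \cite{GG} proved that the boundary of a patch stays regular for all time. The work closest to ours is that of Park \cite{P1}. For an odd pair of patches he proved
\begin{equation}\label{park}
\limsup_{t\to\infty}t^{-1/6}\kappa(t)=\limsup_{t\to\infty}t^{-1/6}L_t=\infty,
\end{equation}
where $\kappa(t)$ is the maximum of the absolute curvature of the boundary and $L_t$ is the horizontal width of the patch. To our knowledge these are the best bounds available, and they leave open whether either quantity has limit $+\infty$. For the length and curvature of a periodic interface in unstably stratified Stokes flow, see \cite{GGHSY}.

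\subsection{Main results}
Write $H=\{x_2>0\}$ and $x^*=(x_1,-x_2)$. Our assumptions are those of \cite{P1}, except that the area is arbitrary.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\rho_0=1_{D_0}-1_{D_0^*}$, where $D_0$ is a bounded, simply connected domain with smooth boundary and $\overline{D_0}\subset H$.
\item\label{A2} $u_0\in C_c^\infty(\R^2)$ is divergence-free, with first component even and second component odd in $x_2$.
\end{enumerate}
We use the well-posedness theorem as stated in \cite[Theorem 1.1]{P1}, following \cite{GG,HK}. There is a unique global solution, it satisfies $u\in C([0,\infty);H^2)\cap L^1_{loc}([0,\infty);W^{2,\infty})$, and it keeps the symmetries of the data. Moreover $\rho(t)=1_{D_t}-1_{D_t^*}$, where $D_t\subset H$ is the image of $D_0$ under the flow of $u$, and $\partial D_t$ is a $C^2$ curve. Below, $|\cdot|$ applied to a set denotes its Lebesgue measure.

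\begin{theorem}\label{main}
There is a universal constant $\alpha\in(0,\frac14]$ with the following property. If $\nu>0$ and $(\rho_0,u_0)$ satisfies \ref{A1} and \ref{A2}, then for some $C=C(\rho_0,u_0,\nu)$, all $\lambda\ge2$ and all $T\ge1$:
\begin{enumerate}[label=\textbf{(\alph*)}]
\item Growth of curvature:
\[
|\{t\ge0:\kappa(t)\le\lambda\}|\le C\lambda^{4-\alpha}.
\]
\item Growth of perimeter:
\[
|\{t\ge0:\diam D_t\le\lambda\}|\le C\lambda^3,\qquad \max_{0\le t\le T}L_t\ge C^{-1}T^{1/3}.
\]
The perimeter of $D_t$ is at least $2\diam D_t\ge 2L_t$, so it obeys both bounds.
\item Growth at every time:
\[
L_T\ge C^{-1}T^{\alpha},\qquad \kappa(T)\ge C^{-1}T^{\alpha/3}.
\]
\end{enumerate}
\end{theorem}

By (a), for every $\beta<1/(4-\alpha)$ we have $\kappa(t)>t^\beta$ outside a set of times of density zero. By (b), for fixed $\varepsilon>0$ and large $T$, the perimeter exceeds $\varepsilon T^{1/3}$ on all but a fraction $C\varepsilon^3$ of $[0,T]$. In particular, the exponent $1/6$ in \eqref{park} can be replaced by a number greater than $1/4$ for $\kappa$, and by any number less than $1/3$ for $L_t$.

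\begin{remark}
Heuristically, a layer of unit area and length $L$ along the axis spreads at speed $L^{-2}$, so that $L\sim t^{1/3}$; see \cite{LK} for such gravity currents. Remark~\ref{sharp} confirms the time scale $\lambda^3$, up to a logarithm, for a family of initial data. We do not prove a matching upper bound for a single solution. The constant $\alpha$ given by the proof is small, and we do not expect \textup{(a)} or \textup{(c)} to be optimal.
\end{remark}

The proof has three steps. In Section~\ref{s3} we show that $u$ is eventually close to the Stokes velocity, with errors that are small relative to the current potential energy. In Section~\ref{s4} we relate the Stokes dissipation to the shape of the patch. In Section~\ref{s5} we prove that the potential energy decays algebraically and deduce the theorem.

\section{Preliminaries}
Replacing $(\rho,u)$ by $(\rho,\nu^{-1/3}u)(\nu^{1/3}t,\nu^{2/3}x)$, we assume $\nu=1$. The letter $c$ denotes universal positive constants, while $C$ may depend on the data. We write $\|\cdot\|$ for the $L^2$ norm and $m=|D_0|=|D_t|$. The Fourier transform on $\R^2$ is normalized by $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$, and $\mathbb P$ is the Leray projection.

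The potential, kinetic and total energies are
\[
E_P=\int_{\R^2}\rho x_2\,dx=2\int_{D_t}x_2\,dx,\qquad E_K=\tfrac12\|u\|^2,\qquad E_T=E_P+E_K.
\]
They are nonnegative, and \eqref{B} gives
\begin{equation}\label{energy}
E_P'=\int\rho u_2\,dx,\qquad E_T'=-\|\nabla u\|^2.
\end{equation}
The vorticity solves $\omega_t+u\cdot\nabla\omega=-\partial_1\rho+\Delta\omega$. Hence $\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le\|\rho\|^2=2m$, and
\begin{equation}\label{enst}
\|\nabla u(t)\|^2+\int_0^t\|\nabla^2u\|^2d\tau\le\|\nabla u_0\|^2+2mt.
\end{equation}
In particular $\int_0^t\|u\|_\infty d\tau\le C(1+t)$, so $L_t\le C(1+t)$. Integrating the inequality $|D_t\cap\{x_2>h\}|\ge m-L_th$ over $0<h<m/L_t$, we get
\begin{equation}\label{low}
E_P(t)\ge\frac{m^2}{L_t}\ge\frac1{C(1+t)}.
\end{equation}
The oddness of $\rho$, and then Duhamel's formula, give
\begin{equation}\label{four}
|\hat\rho(t,\xi)|\le|\xi|E_P(t),\qquad |\hat u(t,\xi)|\le|\hat u_0(\xi)|+c|\xi|\int_0^tE_T\,d\tau .
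\end{equation}

We will use the norms $|f|_k=\int|\xi|^k|\hat f|\,d\xi$. Note that $\|f\|_\infty\le|f|_0$ and $\|\nabla f\|_\infty\le|f|_1$. Split the integral at $|\xi|=\Lambda^{-1}$ and $|\xi|=\Lambda$ and apply Cauchy--Schwarz, as in the inequality of Brezis--Gallouet \cite{BG}. For $\Lambda\ge2$ and $k\in\{-1,0\}$, this yields
\begin{equation}\label{BG}
|f|_k\le c\sqrt{\log\Lambda}\,\|\nabla^{k+1}f\|+\frac c\Lambda\Big(\|\nabla^{k+2}f\|+\sup_{|\xi|\le1}|\xi|^{k+1}|\hat f(\xi)|\Big).
\end{equation}
Let $J=[s,2s]$ with $s\ge2$, and take $\Lambda=s^5$. By \eqref{enst} and \eqref{four}, the field $f=u$ satisfies
\begin{align}
\sup_J|f|_{-1}&\le c\sqrt{\log s}\,\sup_J\|f\|+Cs^{-3},\label{log1}\\
\int_J|f|_0^2\,dt&\le c\log s\int_J\|\nabla f\|^2dt+Cs^{-6}.\label{log2}
\end{align}

Finally, define the Stokes velocity $u^S$ and the quantity $\sigma$ by
\[
u^S=-(-\Delta)^{-1}\mathbb P(\rho e_2),\qquad \sigma=\|\partial_1\Delta^{-1}\rho\|=\|\nabla u^S\|.
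\]
We have $|\widehat{u^S}|\le E_P/|\xi|$ and $\|\nabla^2u^S\|\le\|\rho\|$. Thus $\sigma$ is bounded and \eqref{log2} also holds for $f=u^S$. Call a vector field $w$ \emph{admissible} if it is divergence-free, has the symmetry in \ref{A2}, and satisfies $|w|_0+\|\nabla w\|<\infty$. For such a field $|\hat w_2|=|\xi_1||\hat w|/|\xi|$. Plancherel's theorem then gives
\begin{equation}\label{dual}
\int\rho w_2\,dx=-\int\nabla u^S:\nabla w\,dx,\qquad \Big|\int fw_2\,dx\Big|\le\|\partial_1\Delta^{-1}f\|\,\|\nabla w\|
\end{equation}
for every bounded, compactly supported $f$ that is odd in $x_2$. In particular, $\int\rho u_2^S\,dx=-\sigma^2$.

\begin{remark}\label{sharp}
Let $\lambda$ be large, $u_0=0$, $m=1$ and $D_0\subset(0,\lambda)\times(0,2/\lambda)$. Then $E_T(0)\le4/\lambda$. Using \eqref{BG} with $\Lambda=\lambda^{10}$, together with \eqref{energy}, \eqref{enst} and \eqref{four}, we get $\int_0^t\|u\|_\infty d\tau\le c(t\lambda^{-1}\log\lambda)^{1/2}+c$ for $t\le\lambda^3$. Hence $\diam D_t\le2\lambda$ up to time $\lambda^3/(c\log\lambda)$.
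\end{remark}

\section{Uniform in time estimates}\label{s3}
We first show that the energy decays faster than any power of $\log t$. This will absorb the logarithms in \eqref{log1} and \eqref{log2}.

\begin{lemma}\label{slow}
For every $p\ge1$, we have $E_T(t)\le C_p(\log t)^{-p}$ for $t\ge2$.
\end{lemma}

\begin{proof}
For $n\ge1$, put
\[
I_n=[2^n,2^{n+1}],\quad E_n=E_T(2^n),\quad d_n=E_n-E_{n+1},\quad a_n=2^{-n/2}+\sum_{j=1}^n2^{(j-n)/2}d_j.
\]
Then $\int_{I_n}\|\nabla u\|^2dt=d_n\le a_n$. By \eqref{log2}, a particle travels at most $C+C\sum_{j\le n}(j2^jd_j)^{1/2}$ before time $2^{n+1}$. By Cauchy--Schwarz, the support of $\rho(t)$ for $t\in I_n$ therefore lies in the disk $B_R(0)$ with $R^2=Cn2^na_n$.

Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ on the unit disk, and let $f=x_1x_2\chi(x/R)$. Then $\int\rho\,\partial_1f\,dx=E_P$ on $I_n$, so the vorticity equation gives
\[
E_P=\frac d{dt}\int\omega f\,dx-\int\omega\,(u\cdot\nabla f+\Delta f)\,dx.
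\]
Here $\|f\|\le cR^3$, $\|\nabla f\|_\infty+\|\Delta f\|\le cR$ and $\|u\|\le C$. Choose $\theta\in C_c^\infty(I_n)$ with $\int\theta=1$, $0\le\theta\le c2^{-n}$ and $|\theta'|\le c4^{-n}$. Integrating by parts in time, we obtain
\[
\int\theta E_P\,dt\le C(R+2^{-n}R^3)(2^{-n}d_n)^{1/2}\le C\big(n^{1/2}a_n+(n^{3/4}a_n)^2\big).
\]
The left side is also at most $E_T(0)$. Since $\min(1,y^2)\le y$ for $y\ge0$, it follows that
\begin{equation}\label{pot}
\int\theta E_P\,dt\le Cn^{3/4}a_n.
\end{equation}

For the kinetic energy we use Schonbek's Fourier splitting \cite{S}. Let $\delta\in(0,1)$ and split at $|\xi|^2=\delta2^{-n}$. By \eqref{four}, on $I_n$ we have
\[
E_K\le c\,\delta^{-1}2^n\|\nabla u\|^2+C2^{-n}+c\,\delta^2b_n^2,\qquad b_n=2^{-n}\int_0^{2^{n+1}}E_T\,dt.
\]
Moreover $b_n^2\le Cb_n\le C2^{-n}+C\sum_{j\le n}2^{j-n}E_j$. Since $E_n\le d_n+\int\theta E_T\,dt$, these bounds and \eqref{pot} give
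\[
E_n\le C\delta^{-1}n^{3/4}a_n+C\delta^2\sum_{j=1}^n2^{j-n}E_j.
\]
Multiply by $n^p$ and sum over $n\le N$. If $\delta$ is small, depending on $p$ and the data, the last term is absorbed on the left. Summation by parts then gives
\[
\sum_{n\le N}n^pE_n\le C_p+C_p\sum_{n\le N}n^{p+3/4}d_n\le C_p+C_p\sum_{n\le N}n^{p-1/4}E_n.
\]
The terms with $C_pn^{-1/4}\le\frac12$ can again be absorbed. Thus $\sum_nn^pE_n<\infty$, and the lemma follows because $E_T$ is nonincreasing.
\end{proof}

Next we compare $u$ with $u^S$. The idea of this comparison comes from \cite[Lemma 3.1]{P1} and \cite{P2}. The functional $\|u-u^S\|^2$ of \cite{P2} is infinite in the plane, because $u^S\notin L^2$, so we omit the term $\|u^S\|^2$ from it. We also subtract a free Navier--Stokes flow, which makes the errors proportional to $E_P$ instead of $E_T$.

\begin{lemma}\label{stokes}
For all sufficiently large $s$ there is a decomposition $u=u^S+v+w$ on $J=[s,2s]$, with $v$ and $w$ admissible, such that, with $\ell=\log s$,
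\begin{gather}
\int_J\|\nabla v\|_\infty dt\le\ell^{-2},\qquad \int_J\big(\|\nabla w\|^2+\|w\|_\infty^2\big)dt\le\ell^{-4}E_P(s),\label{vw}\\
\int_J\|u-v\|_\infty^2dt\le C\ell E_P(s).\label{uv}
\end{gather}
\end{lemma}

\begin{proof}
Put $P=E_P(s)$ and $\varepsilon=E_T(s)^{1/2}$. By \eqref{low} and Lemma~\ref{slow}, for large $s$,
\begin{equation}\label{eps}
(Cs)^{-1/2}\le\sqrt P\le\varepsilon\le\ell^{-7}.
\end{equation}
The lower bound lets us absorb the remainders in \eqref{log1} and \eqref{log2} below.

\emph{Step 1: the free flow.} Let $v$ solve the unforced Navier--Stokes equations with $v(s)=u(s)$. The energy and enstrophy identities give
\[
\sup_J\|v\|^2+\int_J\|\nabla v\|^2dt\le c\varepsilon^2,\qquad \sup_J\|\nabla v\|^2+\int_J\|\nabla^2v\|^2dt\le Cs.
\]
As in \eqref{four}, $|\hat v|\le Cs$ for $|\xi|\le1$. Hence \eqref{log1} and \eqref{log2} hold for $v$ and for $z:=u-v$, and \eqref{log2} holds for $w:=z-u^S$. In particular,
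\begin{equation}\label{ub}
\sup_J\big(|u|_{-1}^2+|v|_{-1}^2\big)+\int_J\big(|u|_0^2+|v|_0^2\big)dt\le C\ell\varepsilon^2.
\end{equation}
Following Lei--Lin \cite{LL}, multiply the inequality
\[
|\hat v(t)|\le e^{-(t-s)|\xi|^2}|\hat v(s)|+\int_s^te^{-(t-\tau)|\xi|^2}|\xi|\,(|\hat v|*|\hat v|)(\tau)\,d\tau
\]
by $|\xi|$ and integrate in $t$ and $\xi$. This gives
\begin{equation}\label{vlip}
\int_J\|\nabla v\|_\infty dt\le|v(s)|_{-1}+\int_J|v|_0^2dt\le C\varepsilon\ell,
\end{equation}
which implies the first bound in \eqref{vw}.

\emph{Step 2: the relative energy.} We have $z(s)=0$ and
\[
z_t=\Delta z-\mathbb P(\rho e_2+u\cdot\nabla z+z\cdot\nabla v).
\]
Therefore
\begin{equation}\label{zen}
\frac d{dt}\frac{\|z\|^2}2=-\|\nabla z\|^2-\int\rho z_2\,dx-\int(z\cdot\nabla v)\cdot z\,dx.
\end{equation}
Add $E_P'=\int\rho(z_2+v_2)dx$ and use $|v_2|\le|x_2|\|\nabla v\|_\infty$ to get
\[
\frac d{dt}\Big(E_P+\frac{\|z\|^2}2\Big)+\|\nabla z\|^2\le2\|\nabla v\|_\infty\Big(E_P+\frac{\|z\|^2}2\Big).
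\]
Gr\"onwall's inequality, followed by \eqref{log1} and \eqref{log2}, yields
\begin{equation}\label{zb}
\sup_J\big(E_P+\|z\|^2\big)+\int_J\|\nabla z\|^2dt\le cP,\qquad \sup_J|z|_{-1}^2+\int_J|z|_0^2dt\le C\ell P.
\end{equation}
This proves \eqref{uv}.

\emph{Step 3: an identity for $w$.} Let $\nabla\zeta=\nabla(-\Delta)^{-1}z_2$, which has an integrable Fourier transform, and set
\[
K=(2\pi)^2\int\overline{\hat\rho}\,\hat z_2\,|\xi|^{-2}d\xi.
\]
Formally $K=-\int u^S\cdot z\,dx$. By \eqref{four}, $|K|\le cE_P|z|_{-1}$. The equations for $\rho$ and $z$ give
\[
K'=\int\rho\,u\cdot\nabla\zeta\,dx-\int\rho z_2\,dx-\sigma^2+N,
\]
where $N$ is the contribution of $u\cdot\nabla z+z\cdot\nabla v$. That field is the divergence of a tensor with $L^2$ norm at most $(\|u\|+\|v\|)\|z\|_\infty$, so $|N|\le c\varepsilon\sigma|z|_0$. The differentiation is justified because all the resulting integrals converge absolutely in $(t,\xi)$; for the first term, use $\rho u\in L^1$ and $|z|_{-1}<\infty$.

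By \eqref{dual}, $\|\nabla w\|^2=\|\nabla z\|^2+2\int\rho z_2\,dx+\sigma^2$. Adding \eqref{zen} to the formula for $K'$, we find
\begin{equation}\label{id}
\frac d{dt}\Big(K+\frac{\|z\|^2}2\Big)+\|\nabla w\|^2=\int\rho\,u\cdot\nabla\zeta\,dx+N-\int(z\cdot\nabla v)\cdot z\,dx.
\end{equation}

\emph{Step 4: the transport term.} Write $u=(-\partial_2\psi,\partial_1\psi)$, with $\psi$ odd in $x_2$ and $|\psi|_0=|u|_{-1}$. Then
\[
u\cdot\nabla\zeta=u_1\partial_1\zeta-\psi\,\partial_1\partial_2\zeta+\partial_1(\psi\,\partial_2\zeta).
\]
Both $\partial_1\zeta$ and $\psi$ vanish on the axis. Hence each of the first two terms is at most $|x_2||u|_0|z|_0$ in absolute value. For the third, use $|\int\rho\,\partial_1g\,dx|\le\sigma\|\Delta g\|$. The inequality $|\xi|^2\le2|\xi'|^2+2|\xi-\xi'|^2$ and Young's convolution inequality give
\[
\|\Delta(\psi\,\partial_2\zeta)\|\le2\|\nabla u\|\,|z|_{-1}+2|u|_{-1}\|\nabla z\|.
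\]
Now integrate \eqref{id} over $J$. We have $K(s)=0$ and $|K(2s)|\le CP\sqrt{\ell P}\le C\varepsilon\ell P$. Using $\int_J\|\nabla u\|^2dt\le\varepsilon^2$, \eqref{ub}, \eqref{vlip} and \eqref{zb}, we obtain
\[
\int_J\|\nabla w\|^2dt\le C\varepsilon\ell P+C\varepsilon\sqrt{\ell P}\,\Big(\int_J\sigma^2dt\Big)^{1/2}.
\]
Since $\sigma\le\|\nabla z\|+\|\nabla w\|$, it follows that $\int_J\|\nabla w\|^2dt\le C\varepsilon\ell P$. Then \eqref{log2} gives $\int_J\|w\|_\infty^2dt\le C(\varepsilon\ell^2+s^{-5})P$. By \eqref{eps}, the second bound in \eqref{vw} holds for large $s$.
\end{proof}

Let $\eta(s)=\sum_{k\ge0}(\log(2^ks))^{-2}$, which decreases to $0$ as $s\to\infty$. Fix $s_0\ge3$ such that Lemma~\ref{stokes} holds for $s\ge s_0$ and $e^{2\eta(s_0)}\le2$. From time $s_0$ on, the potential energy is almost monotone.

\begin{lemma}\label{mono}
For all $t\ge s\ge s_0$,
\[
E_P(t)+\frac12\int_s^t\sigma^2d\tau\le e^{2\eta(s)}E_P(s)\le2E_P(s).
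\]
\end{lemma}

\begin{proof}
On $[s,2s]$, Lemma~\ref{stokes} and \eqref{dual} give
\[
E_P'=-\sigma^2+\int\rho(v_2+w_2)\,dx\le-\tfrac12\sigma^2+\|\nabla v\|_\infty E_P+\tfrac12\|\nabla w\|^2.
\]
By Gr\"onwall's inequality, the left side of the claim is at most $e^{2(\log s)^{-2}}E_P(s)$ for $t\le2s$. Iterate on the intervals $[2^ks,2^{k+1}s]$.
\end{proof}

\section{Lemmas for curvature and perimeter}\label{s4}
Time plays no role in this section. We fix a bounded domain $D\subset H$ and define $E_P$, $u^S$ and $\sigma$ from $\rho=1_D-1_{D^*}$. Let $d\mu=x_21_D\,dx$, so that $\mu(H)=E_P/2$. We sweep $\mu$ onto the axis with the Poisson kernel:
\[
q(s)=\frac1\pi\int\frac{y_2}{(s-y_1)^2+y_2^2}\,d\mu(y),\qquad \tilde q(k)=\int_\R q(s)e^{-iks}ds.
\]

\begin{lemma}\label{qlem}
We have $|\tilde q|\le E_P$, $\int|k||\tilde q|^2dk\le c\sigma^2$ and $\int q^2ds\le cE_P\sigma$.
\end{lemma}

\begin{proof}
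The formula $\tilde q(k)=\frac12\int_{\R^2}\rho(y)e^{-iky_1}y_2e^{-|k||y_2|}dy$ gives the first bound. The Fourier transform of $y_2e^{-|k||y_2|}$ has modulus $c|k||\xi_2|(k^2+\xi_2^2)^{-2}$. By Plancherel's theorem in $y_2$ and Cauchy--Schwarz,
\[
|\tilde q(k)|^2\le c\int\frac{k^2|\hat\rho(k,\xi_2)|^2}{(k^2+\xi_2^2)^2}d\xi_2\int\frac{\xi_2^2}{(k^2+\xi_2^2)^2}d\xi_2 .
\]
The last integral equals $\pi/(2|k|)$, which gives the second bound. As in Nash's inequality, the first two bounds imply $\int q^2ds\le c(k_0E_P^2+\sigma^2/k_0)$ for all $k_0>0$. Take $k_0=\sigma/E_P$.
\end{proof}

The next two lemmas play the roles of \cite[Lemmas 4.1 and 4.3]{P1}.

\begin{lemma}\label{disk}
If $D$ contains a disk of radius $r$, then $r^4\le c\,\sigma^2\log(2+E_P/r^3)$.
\end{lemma}

\begin{proof}
We may assume that the center lies on the vertical axis. If $y$ is in the upper half of the disk and $|s|\le r$, then $|s-y_1|\le2r\le2y_2$. Hence $q(s)\ge\frac1{5\pi}\cdot\frac{\pi r^2}2$. Averaging over $|s|\le r$ and using Lemma~\ref{qlem}, we get, for any $k_0>0$,
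\[
\frac{r^2}{10}\le\frac1{2\pi}\int|\tilde q(k)|\min\Big(1,\frac1{|k|r}\Big)dk\le k_0E_P+c\,\sigma\sqrt{\log\Big(2+\frac1{k_0r}\Big)}.
\]
Take $k_0=r^2/(20E_P)$.
\end{proof}

\begin{lemma}\label{ball}
If $B_R$ is a disk of radius $R$ centered on the horizontal axis, then $\mu(B_R)^2\le cRE_P\sigma$. In particular,
\begin{equation}\label{vir}
E_P\le cR\sigma\qquad\text{whenever }\mu(B_R)\ge E_P/4.
\end{equation}
\end{lemma}

\begin{proof}
Let the center be the origin. The Poisson kernel with pole $y$ has half its mass in $[y_1-y_2,y_1+y_2]$, and for $y\in B_R$ this interval lies in $[-2R,2R]$. Thus $\mu(B_R)\le2\int_{-2R}^{2R}q\,ds$. Apply Cauchy--Schwarz and Lemma~\ref{qlem}.
\end{proof}

To apply \eqref{vir} efficiently, we must locate most of $\mu$ without the logarithmic loss in \eqref{log2}. For this purpose we use the weight
\[
\Phi(x)=x_2W(x),\qquad W(x)=\frac{|x|^2}{R^2+|x|^2},\qquad R>0.
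\]
Direct differentiation gives
\begin{equation}\label{Phi}
\partial_2\Phi=W+\frac{2R^2x_2^2}{(R^2+|x|^2)^2}\le3W,\qquad |x||\partial_1W|\le2W.
\end{equation}

\begin{lemma}\label{flux}
Suppose $D\subset B_Z(0)$ and $w$ is admissible. Then
\begin{align}
\int_Du^S\cdot\nabla\Phi\,dx&\le c\Big(\frac{E_P^2}{R^2}+\frac{E_P\sigma}R\Big),\label{f1}\\
\Big|\int_Dw\cdot\nabla\Phi\,dx\Big|&\le\frac{cZ\sigma}R\big(\|\nabla w\|+\|w\|_\infty\big).\label{f2}
\end{align}
Moreover, if $D$ has horizontal width at most $\lambda$, then
\begin{equation}\label{down}
u_2^S(x)\le0\qquad\text{for all }x\in\overline D\text{ with }x_2\ge4\lambda.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The kernel.} For $x,y\in H$, write
\[
d=x_1-y_1,\quad a=x_2-y_2,\quad b=x_2+y_2,\quad A=d^2+a^2,\quad B=d^2+b^2,
\]
so that $B-A=4x_2y_2$. The fundamental solution of the Stokes system is $\frac1{4\pi}(-\log|x|\,I+x\otimes x/|x|^2)$. Pairing $y$ with $y^*$, we obtain $u^S(x)=\int_D(U,-G)(x,y)\,dy$, where
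\[
U=\frac{y_2(d^3-dab)}{2\pi AB},\qquad G=\frac1{4\pi}\Big[\frac12\log\frac BA-\frac{d^2}A\Big(1-\frac AB\Big)\Big].
\]
There is no additive constant, since both sides vanish at infinity. The kernel $G$ is symmetric, and
\begin{equation}\label{Gneg}
G(x,y)\ge-\frac{x_2y_2}{\pi B}.
\end{equation}
For bounded $f$ on $D$, let $f^o$ be the odd extension of $f1_D$. The same representation, with $f^o$ in place of $\rho$, shows that
\[
Q(f):=\int_D\int_DG(x,y)f(x)f(y)\,dx\,dy=\tfrac12\|\partial_1\Delta^{-1}f^o\|^2\ge0 .
\]
Let $\varphi=(\varphi_i)$ be a vector-valued function on $D$ with Lipschitz constant $\Lambda$. Symmetrizing as in the IMS localization formula, and using \eqref{Gneg} and $|x-y|^2\le B$, we get
\begin{equation}\label{IMS}
\begin{aligned}
-\int_D|\varphi|^2u_2^S\,dx&=\sum_iQ(\varphi_i)+\frac12\int_D\int_DG(x,y)|\varphi(x)-\varphi(y)|^2dx\,dy\\
&\ge\sum_iQ(\varphi_i)-\Lambda^2E_P^2.
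\end{aligned}
\end{equation}

\emph{Proof of \eqref{f1}.} By \eqref{Phi}, $\partial_2\Phi=|\varphi|^2$ for
\[
\varphi=\Big(\frac{x}{(R^2+|x|^2)^{1/2}},\ \frac{\sqrt2Rx_2}{R^2+|x|^2}\Big)\in\R^3.
\]
This function has Lipschitz constant $c/R$, so \eqref{IMS} gives $\int_Du_2^S\partial_2\Phi\,dx\le cE_P^2/R^2$.

For the horizontal component put $h=\partial_1W$, so that $|h|\le c/R$ and $|\nabla h|\le c/R^2$. Since $d^3/(AB)$ is antisymmetric in $(x,y)$,
\[
\int_Du_1^S\partial_1\Phi\,dx=\iint\Big[\frac{(h(x)-h(y))d^3}{4\pi AB}-\frac{h(x)\,dab}{2\pi AB}\Big]d\mu(x)\,d\mu(y).
\]
The first term in brackets is at most $c/R^2$, because $|x-y||d|^3\le AB$. The second is at most $cb/(RB)$ in absolute value, because $|da|\le A$. The semigroup property of the Poisson kernel and Lemma~\ref{qlem} give
\[
\iint\frac bB\,d\mu(x)\,d\mu(y)=\pi\int q^2ds\le cE_P\sigma.
\]
This proves \eqref{f1}.

\emph{Proof of \eqref{f2}.} The function $g=\partial_2\Phi$ has Lipschitz constant $c/R$, and $0\le g\le\gamma:=2Z/R$ on $D$. Hence $\varphi=(g,\sqrt{2\gamma^2-g^2})$ has Lipschitz constant $c/R$ on $D$, and $|\varphi|^2=2\gamma^2$. By \eqref{IMS}, $Q(g)\le\gamma^2\sigma^2+cE_P^2/R^2$. From \eqref{dual} and $|h|\le c/R$ we obtain
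\[
\Big|\int_Dw\cdot\nabla\Phi\,dx\Big|\le\frac cR(Z\sigma+E_P)\|\nabla w\|+\frac cRE_P\|w\|_\infty .
\]
Finally, $E_P\le cZ\sigma$ by \eqref{vir}.

\emph{Proof of \eqref{down}.} It suffices to show that $G\ge0$ when $b\ge4|d|$. If $|a|\ge|d|$, then $d^2/A\le\frac12$, and we use $\log(B/A)\ge1-A/B$. If $|a|<|d|$, then $B/A\ge17/2>e^2$, so $\frac12\log(B/A)>1$.
\end{proof}

\section{Proof of the main theorem}\label{s5}
Put $s_k=2^ks_0$ and $J_k=[s_k,s_{k+1}]$. Applying Lemma~\ref{stokes} on each $J_k$, we write $u=u^S+v+w$ on $[s_0,\infty)$, with
\begin{equation}\label{vtot}
\int_{s_0}^\infty\|\nabla v\|_\infty dt\le\eta(s_0)\le1.
\end{equation}

\begin{lemma}\label{decay}
There is a universal $\alpha\in(0,\frac14]$ such that $E_P(t)\le Ct^{-\alpha}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $\alpha\in(0,\frac14]$ and suppose that $t^\alpha E_P(t)$ is unbounded. We will show that $\alpha$ is bounded below by a universal positive constant. There are arbitrarily large $T$ such that
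\begin{equation}\label{record}
\Gamma:=T^\alpha E_P(T)\ge1,\qquad E_P(t)\le\Gamma t^{-\alpha}\quad\text{on }[s_0,T].
\end{equation}
Write $P=E_P(T)$. Below, $o(1)$ refers to the limit $T\to\infty$ along such times.

Let $\bar x(t)$ solve $\bar x'=v(t,\bar x)$ with $\bar x(s_0)=0$. By symmetry it stays on the horizontal axis. Let $Z(t)=\max_{x\in\overline{D_t}}|x-\bar x(t)|$. Comparing particle trajectories with $\bar x$ and using \eqref{vtot}, we find
\[
Z(t)\le e\Big(Z(s_0)+\int_{s_0}^t\|u-v\|_\infty d\tau\Big).
\]
For every $k$ with $s_k\le T$, Lemma~\ref{mono}, \eqref{uv} and \eqref{record} therefore give
\[
\sup_{J_k}E_P\le2\Gamma s_k^{-\alpha},\qquad\int_{J_k}\sigma^2dt\le4\Gamma s_k^{-\alpha},\qquad\sup_{J_k}Z\le C(\Gamma s_k^{1-\alpha}\log s_k)^{1/2}.
\]
We apply Cauchy--Schwarz on each $J_k$ and sum over $k$. Since $1-2\alpha\ge\frac12$ and $(1-3\alpha)/2\ge\frac18$, the geometric sums have universal constants:
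\begin{equation}\label{sum1}
\int_{s_0}^TE_P^2\,dt\le cTP^2,\qquad\int_{s_0}^TE_P\sigma\,dt\le cT^{1/2}P^{3/2}.
\end{equation}
In the same way, \eqref{vw} gives
\begin{equation}\label{sum2}
\int_{s_0}^TZ\sigma\big(\|\nabla w\|+\|w\|_\infty\big)dt\le C\Gamma^{3/2}\sum_{s_k\le T}\frac{s_k^{(1-3\alpha)/2}}{(\log s_k)^{3/2}}=o(1)\,T^{1/2}P^{3/2}.
\end{equation}

Take $R=\Lambda\sqrt{TP}$, with $\Lambda\ge1$ to be chosen, and set $M(t)=\int_{D_t}\Phi(x-\bar x(t))\,dx$. Then
\[
M'=\int_{D_t}\big(u^S+w+v-v(t,\bar x)\big)\cdot\nabla\Phi(x-\bar x)\,dx.
\]
We have $|v_1-v_1(t,\bar x)|\le|x-\bar x|\|\nabla v\|_\infty$ and $|v_2|\le x_2\|\nabla v\|_\infty$. By \eqref{Phi} and Lemma~\ref{flux},
\[
M'\le5\|\nabla v\|_\infty M+c\Big(\frac{E_P^2}{R^2}+\frac{E_P\sigma}R+\frac{Z\sigma}R\big(\|\nabla w\|+\|w\|_\infty\big)\Big).
\]
Since $P\ge T^{-\alpha}$, we also have $M(s_0)\le CR^{-2}\le CT^{2\alpha-1}P=o(1)P$. Gr\"onwall's inequality with \eqref{vtot}, \eqref{sum1} and \eqref{sum2} yields $M\le(c/\Lambda+o(1))P$ on $[s_0,T]$. We can thus fix a universal $\Lambda$ such that $M\le P/16$ on $[s_0,T]$ when $T$ is large.

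Let $t\in[T/2,T]$. Lemma~\ref{mono} gives $P\le2E_P(t)$. Since $W\ge\frac12$ outside $B_R(0)$, the measure $\mu$ associated with $D_t$ satisfies
\[
\mu\big(H\setminus B_R(\bar x)\big)\le2M\le E_P(t)/4.
\]
So \eqref{vir} applies and gives $P\le cR\sigma(t)$. In other words, $\sigma^2\ge c_0P/T$ on $[T/2,T]$, where $c_0>0$ depends neither on the data nor on $\alpha$. By Lemma~\ref{mono} and \eqref{record},
\[
\Big(1+\frac{c_0}4\Big)P\le e^{2\eta(T/2)}E_P(T/2)\le(1+o(1))\,2^\alpha P.
\]
Hence $2^\alpha\ge1+c_0/4$. The lemma follows for any $\alpha\in(0,\frac14]$ with $2^\alpha<1+c_0/4$.
\end{proof}

As in \cite{P1}, we pass from inscribed disks to curvature by the Pestov--Ionin theorem \cite{PI}. It states that the interior of a $C^2$ Jordan curve whose absolute curvature is at most $\lambda$ contains a disk of radius $1/\lambda$.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{main}, part (a)}}]
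If $\kappa(t)\le\lambda$, then Lemma~\ref{disk} with $r=1/\lambda$ gives $\sigma(t)^2\ge(C\lambda^4\log\lambda)^{-1}$. Let $T=s_0\lambda^3$. By Lemmas~\ref{mono} and~\ref{decay}, $\int_T^\infty\sigma^2dt\le C\lambda^{-3\alpha}$. Chebyshev's inequality gives
\[
|\{t:\kappa(t)\le\lambda\}|\le s_0\lambda^3+C\lambda^{4-3\alpha}\log\lambda\le C\lambda^{4-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{main}, part (b)}}]
\emph{The diameter.} Suppose $\diam D_t\le\lambda$. The patch has a point of height at most $E_T(0)/(2m)$, so it lies in a disk of radius $C\lambda$ centered on the axis. By \eqref{low} and \eqref{vir},
\[
E_P(t)\ge m^2/\lambda,\qquad\sigma(t)\ge E_P(t)/(C\lambda).
\]
For $j\ge0$ put $P_j=2^jm^2/\lambda$ and
\[
S_j=\{t\ge s_0:\diam D_t\le\lambda,\ P_j\le E_P(t)<2P_j\}.
\]
If $S_j$ is nonempty, then $E_P(\inf S_j)\le2P_j$ by continuity. Lemma~\ref{mono} with $s=\inf S_j$ gives
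\[
|S_j|\frac{P_j^2}{C\lambda^2}\le\int_{\inf S_j}^\infty\sigma^2dt\le8P_j.
\]
Thus $|S_j|\le C2^{-j}\lambda^3$. Summing over $j$ and adding $s_0$ proves the first assertion.

\emph{The horizontal width.} We show that a patch that stays narrow cannot become tall. Let $Y(t)=\max_{x\in\overline{D_t}}x_2$, and let $n\ge2$ be an integer to be fixed independently of $\lambda$ and $T$. Suppose that
\[
T>s_n,\qquad\lambda\ge\lambda_0:=2+\max_{[0,s_n]}Y,\qquad L_t\le\lambda\quad\text{on }[0,T].
\]
Let $T_*$ be the largest time in $(s_n,T]$ such that $Y\le15\lambda$ on $[0,T_*]$.

On $[s_0,T_*]$, \eqref{vir} gives $E_P\le c\lambda\sigma$. By Lemma~\ref{mono}, the positive function $F(t)=\int_t^\infty\sigma^2d\tau$ satisfies $F\le4E_P\le c\lambda\sqrt{-F'}$ there. Integrating the resulting lower bound for $(1/F)'$, we get $F(t)\le c\lambda^2/(t-s_0)$. For $4s_0\le t\le T_*$, Lemma~\ref{mono} then gives
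\[
\frac t2E_P(t)^2\le4\int_{t/2}^tE_P^2\,d\tau\le c\lambda^2F(t/2)\le\frac{c\lambda^4}t,
\]
that is, $tE_P(t)\le c\lambda^2$. By \eqref{vw},
\[
\int_{s_n}^{T_*}\|w\|_\infty dt\le\sum_{k\ge n,\ s_k\le T_*}\frac{(s_kE_P(s_k))^{1/2}}{(\log s_k)^2}\le c\,\eta(s_n)\lambda.
\]
Fix $n$ so large that the right side is at most $\lambda$.

Let $X(t)\in\overline{D_t}$ be a particle trajectory. Then $X_2(s_n)\le\lambda$. At times in $[s_n,T_*]$ when $X_2\ge4\lambda$, \eqref{down} gives
\[
X_2'\le\|\nabla v\|_\infty X_2+\|w\|_\infty.
\]
Integrating from the last time at which $X_2=4\lambda$ and using \eqref{vtot}, we find $X_2\le5e\lambda<14\lambda$ on $[s_n,T_*]$. By continuity $T_*=T$, and so $\diam D_t\le15\lambda$ on all of $[0,T]$. The first assertion now gives $T\le C\lambda^3$.

Taking $\lambda=\max(\lambda_0,\max_{[0,T]}L_t)$ proves the second assertion for large $T$. For bounded $T$ it follows from $L_0>0$.
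\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{main}, part (c)}}]
By \eqref{low} and Lemma~\ref{decay}, $L_T\ge m^2/E_P(T)\ge C^{-1}T^\alpha$. The patch $D_T$ contains a disk of radius $r=1/\kappa(T)$, whose center has height at least $r$. Hence $2\pi r^3\le E_P(T)\le CT^{-\alpha}$, which is the bound for $\kappa(T)$.
\end{proof}

\end{document}
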